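\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{Lm}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{A Short Proof of Sequential Weak Approximation\\ in $W^{2,2}(\B^5,\sS^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it Hardt and Rivi\`ere showed that every map in $W^{2,2}(\B^5,\sS^3)$ is the weak limit of a sequence of smooth maps into $\sS^3$. We give a short proof from textbook facts. The main point is to join the topological singularities of a map $u$ by segments of controlled total length. For this we look at the set of balls on which $u$ has average zero. The maximal theorem covers this set by dyadic boxes whose sides add up to at most $c\int|\nabla u|^4\,dx$. The group structure of $\sS^3$ shows that each cluster of boxes either reaches the boundary or carries an even number of singularities. The singularities are then cancelled by quaternion multiplication. No strong density theorem is used, and the proof applies equally to $W^{1,4}(\B^5,\sS^3)$.}

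\medskip
\noindent{\bf Math. Class.} 58D15, 46E35.

\tableofcontents

\section{Introduction}

For a compact submanifold $N$ of $\R^\nu$, let $W^{k,p}(\B^m,N)$ be the set of maps in $W^{k,p}(\B^m,\R^\nu)$ whose values lie in $N$ almost everywhere. Here $\B^m$ is the open unit ball. Mollification destroys the constraint, and such a map need not be a limit of smooth maps into $N$. We recall what is known before turning to maps from $\B^5$ to $\sS^3$.

\subsection{Strong and Weak Approximation}

When $kp<m$, smooth maps are strongly dense in $W^{k,p}(\B^m,N)$ exactly when $\Pi_{[kp]}(N)=0$. For every $N$, the maps that are smooth off a set of dimension $m-[kp]-1$ are strongly dense. These results are due to Bethuel \cite{Be2} for $k=1$ (see also \cite{BZ}, \cite{HL}) and to Bousquet, Ponce and Van Schaftingen \cite{BPV} for all $k$.

For integer $p$, sequential weak density can hold where strong density fails. It holds in $W^{1,p}(\B^m,N)$ when $N$ is $(p-1)$-connected \cite{Hj}, and for more general targets when $p=2$ \cite{PR}. It fails in $W^{1,3}(\B^4,\sS^2)$ \cite{Be3}, and \cite{DV} gives counterexamples for all integers $p\ge2$ and in higher order spaces. For $m=p+1$ and a large class of targets, Canevari and Orlandi \cite{CO} characterize the weak $W^{1,p}$ limits of smooth maps by the finiteness of a relaxed flat norm of their singularities.

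\subsection{$W^{2,2}(\B^5,\sS^3)$}

Since $\Pi_4(\sS^3)\simeq\Z_2$, smooth maps are not strongly dense in $W^{2,2}(\B^5,\sS^3)$. Write
\[
E(v)\ =\ \int_{\B^5}|\nabla^2v|^2\,dx
\]
for the Hessian energy, and let $c$ stand for absolute constants. Our purpose is to give a new proof of the main theorem of Hardt and Rivi\`ere \cite{HR}.

\medskip
\noindent{\bf Theorem \ref{WD}.} {\it For every $v\in W^{2,2}(\B^5,\sS^3)$ there are maps $w_i\in\mathcal C^\infty(\overline{\B^5},\sS^3)$ that converge to $v$ weakly in $W^{2,2}$ and satisfy $\limsup_iE(w_i)\le c\,E(v)$.}
\medskip

Like \cite{HR}, we follow the scheme that originates in \cite{BCL} and \cite{Be1}: pass to maps with point singularities, connect the singularities, and cancel them along the connection. Let $\cR$ be the family of maps $u$ into $\sS^3$ that are smooth on $\overline{\B^5}$ except at a finite set $\Sing u\subset\overline{\B^5}$, with
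\[
|x-a|\,|\nabla u(x)|+|x-a|^2\,|\nabla^2u(x)|\quad\text{bounded near each } a\in\Sing u .
\]
Call $a\in\B^5$ an {\it odd point} of $u$ if $u$ is not null-homotopic on small spheres about $a$.

In \cite{HR} the passage to point singularities rests on the strong density theorem of \cite{BPV}. Approximation with bounded energy is enough, and we prove it directly in Lemma \ref{approx}. A reader who prefers to quote \cite{BPV} can skip that proof. It uses a projection onto the skeleton of a translated grid, as in \cite{FF}, \cite{HL} and \cite{BM}. To keep second derivatives under control, we apply the projection only to the high frequency part of the map.

\subsection{Connection Length}

By a {\it $\Z_2$ connection} for $u\in\cR$ we mean a finite list $\Gamma$ of segments in $\overline{\B^5}$ such that the points of $\B^5$ occurring an odd number of times as endpoints are exactly the odd points of $u$. The segments may overlap, and endpoints on $\p\B^5$ are unrestricted. Let $|\Gamma|$ be the sum of their lengths. We prove the following versions of the two principal steps of \cite{HR}.

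\medskip
\noindent{\bf Theorem \ref{cancel} (Singularity Cancellation).} {\it Let $\Gamma$ be a $\Z_2$ connection for $u\in\cR$, and let $\eps>0$. Then some $w\in\mathcal C^\infty(\overline{\B^5},\sS^3)$ satisfies $\|w-u\|_{L^2}<\eps$ and $E(w)\le E(u)+c\,|\Gamma|+\eps$.}

\medskip
\noindent{\bf Theorem \ref{length} (Length Bound).} {\it Every $u\in\cR$ has a $\Z_2$ connection $\Gamma$ with}
\[
|\Gamma|\ \le\ c\int_{\B^5}|\nabla u|^4\,dx\ \le\ c\,E(u).
\]

For Theorem \ref{cancel} we multiply $u$ by dipoles, as is done for circle valued maps in \cite{BBM1}. This replaces the insertion of bubbles in \cite{HR}. We give up the explicit constant found there, which plays no role in Theorem \ref{WD}.

The length bound is the heart of the matter. In \cite{HR} it is obtained by choosing a level surface of $u$ and comparing two framings of its normal bundle. One framing has singularities of its own, which are then connected by integral geometry in a Grassmannian. Here we use only the averages of $u$ over balls, and no second derivatives. Measuring the set where such averages are far from the sphere is an idea from the degree estimates of \cite{BBM2} and \cite{BBN}, and it is also central to the extension theorems of \cite{BV} and \cite{VS}. Our Lemma \ref{count} is a discrete variant of a maximal function estimate in \cite{Ng}. What we add is the parity statement of Lemma \ref{parity}, which turns that estimate into a connection.

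\section{Preliminaries}

We write $\B_r(a)$ for open balls in $\R^5$ and $\B_r=\B_r(0)$. For $v\in W^{2,2}(\B^5,\sS^3)$, differentiating $|v|^2=1$ twice gives
\begin{equation}\label{sphere}
|\nabla v|^2\ =\ -v\cdot\Delta v\ \le\ \sqrt5\,|\nabla^2v|,\qquad\text{hence}\qquad\int_{\B^5}|\nabla v|^4\,dx\ \le\ 5E(v).
\end{equation}
We have $\cR\subset W^{2,2}(\B^5,\sS^3)$ because $|x|^{-4}$ is locally integrable in $\R^5$. Note also that $E(v(\lambda\,\cdot))=\lambda^{-1}\int_{\B_\lambda}|\nabla^2v|^2\,dx$, and that $v(\lambda\,\cdot)\to v$ in $L^2$ as $\lambda\uparrow1$.

\medskip
\noindent{\bf Three Facts from Topology}
\smallskip

We regard $\sS^3$ as the group of unit quaternions. Then $\cR$ is closed under pointwise products. A continuous map $\sS^4\to\sS^3$ has a class in $\Pi_4(\sS^3)\simeq\Z_2$, which vanishes exactly when the map extends continuously over the ball. If an $\sS^3$ valued map $f$ is continuous in a punctured neighborhood of $a\in\R^5$, let $\ind(f,a)\in\Z_2$ be its class on the boundary of a small convex neighborhood of $a$. We use the following standard facts.
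\begin{itemize}
\item[(T1)] $\ind(fg,a)=\ind(f,a)+\ind(g,a)$.
\item[(T2)] If $A\subset\B^5$ is finite and $f:\overline{\B^5}\setminus A\to\sS^3$ is continuous, then the class of $f|\p\B^5$ is $\sum_{a\in A}\ind(f,a)$.
\item[(T3)] If a compact convex set $T\subset\R^n$ is the union of relatively open sets $O_1$ and $O_2$, then every continuous $g:O_1\cap O_2\to\sS^3$ is a product $g=g_1g_2$ with $g_i:O_i\to\sS^3$ continuous.
\end{itemize}
The first two describe addition in the homotopy groups of a topological group; see \cite{Ha}. The third says that the principal $\sS^3$ bundle over $T$ with transition function $g$ is trivial, which holds because $T$ is contractible \cite[\S\S2, 3, 11]{St}.

\medskip
\noindent{\bf Counting the Cubes with a Small Average}
\smallskip

Fix a smooth $\varphi\ge0$ with compact support in $\B^5$ and integral $1$. The balls $\B_t(x)\subset\B^5$ are parameterized by the compact convex set
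\[
T\ =\ \{(x,t)\in\R^5\times\R\ :\ 0\le t\le1-|x|\}.
\]
For $v\in W^{1,4}(\B^5,\sS^3)$ and $(x,t)\in T$, put
\[
v_t(x)\ =\ \int_{\B^5}v(x-ty)\,\varphi(y)\,dy\ \in\ \R^4 .
\]
To each closed dyadic cube $Q\subset\R^5$ of side $\ell(Q)\le1$ we associate the {\it box}
\[
\widehat Q\ =\ Q\times[\ell(Q)/2,\ \ell(Q)] .
\]
These boxes cover $\R^5\times(0,1]$. Call $Q$ {\it bad} for $v$ if $|v_t(x)|\le\frac12$ for some $(x,t)\in\widehat Q\cap T$.

\begin{Lm}\label{count}
For every $v\in W^{1,4}(\B^5,\sS^3)$,
\[
\sum_{Q\ \mathrm{bad}}\ell(Q)\ \le\ c\int_{\B^5}|\nabla v|^4\,dx .
\]
\end{Lm}

\begin{proof}
Let $M$ be the Hardy--Littlewood maximal function of $|\nabla v|$, extended by zero outside $\B^5$. Let $Q$ be bad, with $(x,t)$ as in the definition. Then $|v-v_t(x)|\ge\frac12$ almost everywhere, so the Poincar\'e inequality gives
\[
t^5\ \le\ c\int_{\B_t(x)}|v(y)-v_t(x)|\,dy\ \le\ c\,t\int_{\B_t(x)}|\nabla v|\,dy .
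\]
As $\B_t(x)\subset\B_{4\ell(Q)}(y)$ for all $y\in Q$, it follows that $\ell(Q)^{-1}\le c\,M$ on $Q$. Almost every point lies in just one dyadic cube of each size. Summing a geometric series and applying the maximal theorem in $L^4$, we get
\[
\sum_{Q\ \mathrm{bad}}\ell(Q)\ =\ \int_{\R^5}\sum_{Q\ \mathrm{bad},\ Q\ni y}\ell(Q)^{-4}\,dy\ \le\ c\int_{\R^5}M^4\,dy\ \le\ c\int_{\B^5}|\nabla v|^4\,dx .\qedhere
\]
\end{proof}

\section{Maps with Isolated Singularities}

\subsection{Approximation by Maps in $\cR$}

\begin{Lm}\label{approx}
For every $v\in W^{2,2}(\B^5,\sS^3)$ and $\eps>0$ there is a $u\in\cR$ with $\|u-v\|_{L^2}<\eps$ and $E(u)\le c\,E(v)$.
\end{Lm}

\begin{proof}
{\it Step 1. A smooth projection onto a grid.} Let $K$ be the union of the boundaries of the unit cubes centered at the points of $\Z^5$. Put
\[
d(x)=\dist(x,\Z^5),\qquad\rho(x)=\frac1\pi\Big(\sum_{i=1}^5\sin^2\pi x_i\Big)^{1/2},\qquad\text{so that}\quad\tfrac2\pi\,d\le\rho\le d .
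\]
Fix a smooth $\psi:\R\to[-\frac12,\frac12]$ with $\psi(s)=\pm\frac12$ for $\pm s\ge\frac13$. Define $P=(P^1,\dots,P^5)$ on the unit cube centered at $n\in\Z^5$, with $n$ removed, by
\[
P^i(x)\ =\ n_i+\psi\Big(\frac{x_i-n_i}{\rho(x)}\Big).
\]
When $i$ maximizes $|x_i-n_i|$, the argument of $\psi$ has modulus at least $1/\sqrt5>\frac13$. Hence $P(x)\in K$, and $P^i\equiv n_i\pm\frac12$ near the face $x_i=n_i\pm\frac12$. So the formulas fit together into a smooth map $P:\R^5\setminus\Z^5\to K$. Since $|\nabla\rho|\le c$ and $|\nabla^2\rho|\le c/d$,
\begin{equation}\label{Pbound}
|\nabla P|\le c\,d^{-1},\qquad|\nabla^2P|\le c\,d^{-2}.
\end{equation}
For $h>0$ and $z\in[0,h]^5$, let $P_z(x)=z+hP(x/h)$. This map takes values in $z+hK$, and $|P_z(x)-x|<5h$.

\smallskip
{\it Step 2. The approximating map.} Since $|v|=1$, we have $|\nabla v_H|\le c/H$ for $0<H<1$. Fix an absolute constant $\Lambda\ge5$ such that $|\nabla v_H|\le1/(20h)$ when $H=\Lambda h$. Take $h$ so small that $\lambda=1-2H\ge\frac12$. For $t=2^{-k}\le h$, put
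\[
g=v_t-v_H\quad\text{on }\B_{1-H},\qquad\qquad f_z=v_H+g\circ P_z\quad\text{on }\overline{\B_\lambda}\setminus h\Z^5 .
\]
Then
\[
|f_z-v_t\circ P_z|\ =\ |v_H-v_H\circ P_z|\ \le\ \tfrac14 .
\]
Call $z$ {\it admissible} if $z+hK$ meets no bad cube of side $t$. In that case $|v_t\circ P_z|>\frac12$, so $|f_z|\ge\frac14$, and by (\ref{Pbound}) the map
\[
u(x)\ =\ f_z(\lambda x)/|f_z(\lambda x)|
\]
belongs to $\cR$.

Let $N_t$ be the number of bad cubes of side $t$. Each of them excludes a proportion at most $5t/h$ of the points $z\in[0,h]^5$. The series in Lemma \ref{count} converges, so $tN_t\to0$ as $t\to0$. We may therefore fix $t$ so that at least half of all $z$ are admissible.

\smallskip
{\it Step 3. The choice of $z$.} Set
\[
G\ =\ |\nabla^2g|^2+h^{-2}|\nabla g|^2+|\nabla g|^4+h^{-4}|g|^4
\]
on $\B_{1-H}$, and $G=0$ elsewhere. For $s\le H$ we have the usual mollifier estimates $\|F_s\|_{L^q(\B_{1-H})}\le\|F\|_{L^q(\B^5)}$ and $\|F_s-F\|_{L^q(\B_{1-H})}\le s\|\nabla F\|_{L^q(\B^5)}$. Applied to $v$ and its derivatives, together with (\ref{sphere}), they give $\int G\,dy\le c\,E(v)$. By (\ref{Pbound}) and the chain rule,
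\begin{align*}
I(z)\ &:=\ \int_{\B_\lambda}\Big(|\nabla^2(g\circ P_z)|^2+|\nabla(g\circ P_z)|^4+h^{-4}|g\circ P_z|^4\Big)\,dx\\
&\ \le\ c\int_{\B_\lambda}d(x/h)^{-4}\,G(P_z(x))\,dx .
\end{align*}
Average over $z$, substituting $y=P_z(x)$ for each fixed $x$. Since $d^{-4}$ is periodic and locally integrable,
\[
h^{-5}\int_{[0,h]^5}I(z)\,dz\ \le\ c\int G(y)\Big(h^{-5}\int_{\B_{5h}(y)}d(x/h)^{-4}\,dx\Big)dy\ \le\ c\,E(v).
\]
So some admissible $z$ has $I(z)\le c\,E(v)$. For this $z$, the bound $|f_z|\ge\frac14$ gives
\[
E(u)\ \le\ c\int_{\B_\lambda}\big(|\nabla^2f_z|^2+|\nabla f_z|^4\big)\,dx\ \le\ c\,E(v)+c\,I(z)\ \le\ c\,E(v).
\]
Finally, $\big|f_z/|f_z|-v\big|\le2|f_z-v|\le2|v_H-v|+2|g\circ P_z|$, and the right side has $L^4(\B_\lambda)$ norm at most $c\,h\,E(v)^{1/4}$. Hence $u\to v$ in $L^2$ as $h\to0$.
\end{proof}

\subsection{Multiplication by a Dipole}

\begin{Lm}\label{dipole}
Let $u\in\cR$, let $a\ne b$ be points of $\overline{\B^5}$, and let $\eps>0$. There is a $\tilde u\in\cR$, whose index in $\B^5$ differs from that of $u$ exactly on $\{a,b\}\cap\B^5$, such that
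\[
\|\tilde u-u\|_{L^2}<\eps\qquad\text{and}\qquad E(\tilde u)\le E(u)+c\,|a-b| .
\]
\end{Lm}

\begin{proof}
Fix once and for all a smooth $\beta:\R^4\to\sS^3$ that equals $1$ outside the unit ball and represents the nonzero class on $\R^4\cup\{\infty\}=\sS^4$. Choose Euclidean coordinates $(s,y)\in\R\times\R^4$ in which $a=(0,0)$ and $b=(L,0)$, with $L=|a-b|$. For $0<\sigma<1$, let
\[
r(s)=\frac{\sigma s(L-s)}L,\qquad w(s,y)=\begin{cases}\beta\big(y/r(s)\big)&\text{if }0<s<L,\\ 1&\text{otherwise.}\end{cases}
\]
The map $w$ is smooth off $\{a,b\}$ and equals $1$ outside the spindle $S=\{0\le s\le L,\ |y|\le r(s)\}$. On the boundary of a small cube centered at $a$ or $b$, it is a rescaled copy of $\beta$ on one face and $1$ on the others. So $\ind(w,a)=\ind(w,b)=1$.

Since $|r'|\le1$ and $|rr''|\le1$, we have $|\nabla w|\le c/r$ and $|\nabla^2w|\le c/r^2$ on $S$. Therefore
\[
\int_{\R^5}\big(|\nabla^2w|^2+|\nabla w|^4\big)\,dx\ \le\ c\int_0^Lr^{-4}\,r^4\,ds\ =\ c\,L .
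\]
Also $r\ge\frac\sigma4\dist(\cdot,\{a,b\})$ on $S$, so $w\in\cR$. By (T1), the product $\tilde u=uw\in\cR$ has the required indices. It agrees with $u$ outside $S$, and $|\nabla^2\tilde u|\le|\nabla^2u|+2|\nabla u||\nabla w|+|\nabla^2w|$. Thus
\[
E(\tilde u)\ \le\ E(u)+c\int_{S\cap\B^5}\big(|\nabla^2u|^2+|\nabla u|^4\big)\,dx+c\,L .
\]
The volume of $S$ tends to $0$ with $\sigma$, so any small enough $\sigma$ will do.
\end{proof}

\subsection{Cancellation of the Singularities}

A singularity of index zero is removed by the familiar scaling argument; compare \cite{BZ} and \cite{BPV}.

\begin{Lm}\label{remove}
Let $u\in\cR$, let $a\in\B^5\cap\Sing u$ have $\ind(u,a)=0$, and let $\eps>0$. There is a $\tilde u\in\cR$ with $E(\tilde u)\le E(u)+\eps$ that is smooth near $\overline{\B_r(a)}$ and equals $u$ outside $\B_r(a)$, for some $0<r<\eps$.
\end{Lm}

\begin{proof}
For small $r$, the maps $u^r(x)=u(a+rx)$ are bounded in $\mathcal C^2$ on the shell $\frac12\le|x|\le1$. Along a sequence $r\to0$ they converge uniformly there. The limit is null-homotopic on the inner sphere, so it extends to a continuous map $\overline{\B^5}\to\sS^3$. Let $g:\overline{\B^5}\to\sS^3$ be smooth and uniformly within $\frac14$ of this extension. Take a smooth function $0\le\chi\le1$ that vanishes near $\overline{\B_{1/2}}$ and equals $1$ near $\p\B^5$.

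For small $r$ in the sequence, $f=g+\chi\,(u^r-g)$ satisfies $|f|\ge\frac12$. So $f/|f|$ is smooth, equals $u^r$ near $\p\B^5$, and is bounded in $\mathcal C^2(\overline{\B^5})$ independently of $r$. Replace $u$ on $\B_r(a)$ by $(f/|f|)((x-a)/r)$. The Hessian energy of the new piece is $r\,E(f/|f|)$, which tends to $0$.
\end{proof}

\begin{Th}[Singularity Cancellation]\label{cancel}
Let $\Gamma$ be a $\Z_2$ connection for $u\in\cR$, and let $\eps>0$. Then some $w\in\mathcal C^\infty(\overline{\B^5},\sS^3)$ satisfies $\|w-u\|_{L^2}<\eps$ and $E(w)\le E(u)+c\,|\Gamma|+\eps$.
\end{Th}

\begin{proof}
Apply Lemma \ref{dipole} to the segments of $\Gamma$, one after another. This gives a map in $\cR$ with no odd points and with energy at most $E(u)+c\,|\Gamma|$. Remove its finitely many singularities in $\B^5$ by Lemma \ref{remove}. Then compose with $x\mapsto\lambda x$, for $\lambda<1$ close to $1$, to get a map that is smooth on $\overline{\B^5}$. The change in $L^2$ at every step, and the added energy in the last two steps, can be made as small as we wish.
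\end{proof}

\section{Connecting the Odd Points with Controlled Length}

Fix $u\in\cR$ and let $A=\Sing u$. By dominated convergence, $U(x,t)=u_t(x)$ is continuous on $T\setminus(A\times\{0\})$, with $U(x,0)=u(x)$. Hence
\[
Z\ =\ (A\times\{0\})\ \cup\ U^{-1}\{0\}
\]
is a compact subset of $T$ that meets $\{t=0\}$ exactly in $A\times\{0\}$. The {\it roof} of $T$ is the set $\{(x,t)\in T:t=1-|x|\}$. It is a topological $5$-ball with boundary $\p\B^5\times\{0\}$.

\subsection{Parity of the Pieces of $Z$}

\begin{Lm}\label{parity}
Suppose that $Z$ is the disjoint union of compact sets $Z_1$ and $Z_2$, and that $Z_1$ does not meet the roof. Then the number of odd points $a$ of $u$ with $(a,0)\in Z_1$ is even.
\end{Lm}

\begin{proof}
The sets $T\setminus Z_1$ and $T\setminus Z_2$ are relatively open and cover $T$. By (T3),
\[
U/|U|\ =\ g_1g_2\quad\text{on }T\setminus Z,\qquad\text{with }g_i:T\setminus Z_i\to\sS^3\text{ continuous.}
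\]
Let $A_1=\{a:(a,0)\in Z_1\}$, a finite subset of $\B^5$. The map $f=g_1(\cdot,0)$ is continuous on $\overline{\B^5}\setminus A_1$. It is null-homotopic on $\p\B^5$, because $g_1$ extends it over the roof. By (T2), $\sum_{a\in A_1}\ind(f,a)=0$. Since $g_2(\cdot,0)$ is continuous near each $a\in A_1$, (T1) gives $\ind(u,a)=\ind(f,a)$ for these $a$.
\end{proof}

\subsection{The Connection and Its Length}

\begin{Th}[Length Bound]\label{length}
Every $u\in\cR$ has a $\Z_2$ connection $\Gamma$ with
\[
|\Gamma|\ \le\ c\int_{\B^5}|\nabla u|^4\,dx\ \le\ c\,E(u).
\]
\end{Th}

\begin{proof}
The second inequality is (\ref{sphere}). For the first we may assume that $u$ is not constant. Let $m$ be the number of points of $A$, let $\delta>0$, and let $D_a\subset\R^6$ be the closed ball of radius $\delta$ about $(a,0)$, for $a\in A$. The part of $Z$ outside the interiors of these balls is a compact subset of $\{t>0\}$. It is therefore covered by the finitely many boxes $\widehat Q$ that meet it, and each such $Q$ is bad for $u$. These boxes and the balls $D_a$ form a finite closed cover $\cF$ of $Z$. For each $F\in\cF$ choose a point $(x_F,t_F)\in F\cap Z$, taking $(a,0)$ when $F=D_a$.

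\smallskip
{\it A graph.} Take as vertices the members of $\cF$ and one more vertex $*$. There are two kinds of edges, and each edge carries a segment in $\overline{\B^5}$.
\begin{itemize}
\item Join $F$ to $F'\ne F$ if they intersect. This edge carries $[x_F,x_{F'}]$, of length at most $\diam F+\diam F'$.
\item Join $F$ to $*$ if $F$ contains a point $(x,t)$ of the roof. This edge carries a shortest segment from $x_F$ to $\p\B^5$. As $\dist(x,\p\B^5)=t$, its length is at most $\diam F+t$.
\end{itemize}
A box meets at most $c$ other boxes, and their sides are at most twice its own. So, by Lemma \ref{count}, the edges with no end at a ball $D_a$ carry a total length of at most
\[
c\sum_{Q\ \mathrm{bad}}\ell(Q)\ \le\ c\int_{\B^5}|\nabla u|^4\,dx .
\]
A box that meets some $D_a$ has side at most $2\delta$. So each remaining edge carries a length of at most $c\,\delta$.

\smallskip
{\it Paths in the graph.} Call the vertex $D_a$ {\it marked} if $a$ is an odd point of $u$. Consider a component of the graph that does not contain $*$. Let $Z_1$ be the part of $Z$ covered by its vertices, and $Z_2$ the part covered by the other members of $\cF$. These sets are compact and disjoint, and $Z_1$ misses the roof. Moreover $(a,0)\in Z_1$ exactly when $D_a$ belongs to the component. By Lemma \ref{parity}, the component has an even number of marked vertices, and we join them in pairs by simple paths. In the component of $*$, we join each marked vertex to $*$ by a simple path.

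Keep the edges that lie on an odd number of these paths. A vertex $F\in\cF$ is an end of an odd number of kept edges exactly when it is marked. So the segments carried by the kept edges, with those of length zero omitted, form a $\Z_2$ connection $\Gamma$ for $u$. There are at most $m$ paths, and each has at most $2m$ edges ending at one of the balls $D_a$. Hence
\[
|\Gamma|\ \le\ c\int_{\B^5}|\nabla u|^4\,dx\ +\ c\,m^2\delta ,
\]
and it remains to choose $\delta$ with $m^2\delta\le\int_{\B^5}|\nabla u|^4\,dx$.
\end{proof}

\section{Sequential Weak Density of Smooth Maps}

\begin{Th}\label{WD}
For every $v\in W^{2,2}(\B^5,\sS^3)$ there are maps $w_i\in\mathcal C^\infty(\overline{\B^5},\sS^3)$ that converge to $v$ weakly in $W^{2,2}$ and satisfy $\limsup_iE(w_i)\le c\,E(v)$.
\end{Th}

\begin{proof}
Lemma \ref{approx} gives $u_i\in\cR$ with $\|u_i-v\|_{L^2}<1/i$ and $E(u_i)\le c\,E(v)$. By Theorem \ref{length}, $u_i$ has a $\Z_2$ connection of length at most $c\,E(v)$. Theorem \ref{cancel} then gives $w_i\in\mathcal C^\infty(\overline{\B^5},\sS^3)$ with
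\[
\|w_i-v\|_{L^2}<2/i\qquad\text{and}\qquad E(w_i)\le c\,E(v)+1/i .
\]
By (\ref{sphere}) and $|w_i|=1$, the sequence is bounded in the Hilbert space $W^{2,2}(\B^5,\R^4)$. Since it converges to $v$ in $L^2$, it converges to $v$ weakly in $W^{2,2}$.
\end{proof}

\subsection{The Space $W^{1,4}(\B^5,\sS^3)$}

Because the length bound involves only first derivatives, we also obtain a first order result. It is not covered by \cite{Hj}, since $\Pi_3(\sS^3)\neq0$.

\begin{Co}
Every $v\in W^{1,4}(\B^5,\sS^3)$ is the weak $W^{1,4}$ limit of a sequence in $\mathcal C^\infty(\overline{\B^5},\sS^3)$.
\end{Co}

\begin{proof}
Replace $E(v)$ throughout by $\int_{\B^5}|\nabla v|^4\,dx$, which scales in the same way. In Lemma \ref{approx}, drop the first two terms of $G$ and the first term of $I(z)$, and use $|\nabla(f_z/|f_z|)|\le4|\nabla f_z|$. In Lemma \ref{dipole}, use $|\nabla(uw)|\le|\nabla u|+|\nabla w|$. The other lemmas and Theorems \ref{cancel} and \ref{length} need no further change. As above we get smooth maps that converge to $v$ in $L^2$ and are bounded in the reflexive space $W^{1,4}(\B^5,\R^4)$.
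\end{proof}

\end{document}
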